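\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem*{main_lemma}{Main Lemma}
\newtheorem{property}{Property}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Ca}{\mathfrak C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cR}{\mathcal R}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fS}{\mathfrak S}

\begin{document}

\title[Finitely presented groups with regular file bases]
{On finitely presented groups with\\ finite regular file bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

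\begin{abstract}
A regular file basis of a group is a tuple $a_1,\dots,a_n$ such that each
element equals $a_1^{k_1}\dots a_n^{k_n}$ for exactly one tuple of integers.
Bludov asked whether a torsion-free group with such a basis must be virtually
polycyclic. Muranov's counterexamples are not finitely presented. Finitely
presented counterexamples are constructed here, and they can be made to contain
any finitely presented torsion-free group with solvable word problem. The
Brin--Thompson groups $nV$, $n\ge2$, are also shown to have regular file bases.
Together with the recent solution of the Boone--Higman conjecture, the method
shows that a finitely generated group has solvable word problem if and only if
it embeds in a finitely presented simple group with a regular file basis.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\begin{definition}
Elements $a_1,\dots,a_n$ of a group $G$ form a \emph{regular file basis} if the
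map $\Z^n\to G$, $(k_1,\dots,k_n)\mapsto a_1^{k_1}\dots a_n^{k_n}$, is
bijective. The group is \emph{boundedly generated} if this map is surjective
for some finite tuple of elements.
\end{definition}

A finite subnormal series with infinite cyclic factors provides a regular file
basis. Bludov \cite[Problem~13.11]{Kou} asked whether every torsion-free group
with a regular file basis is virtually polycyclic. Muranov \cite{Mur07} gave
counterexamples for all $n\ge63$. His construction repeatedly takes a word that
still lacks a normal form and imposes a relation which gives it one. He proved
that the resulting groups are not finitely presented. The following questions
remain:
\begin{quote}
Must a finitely presented torsion-free group with a regular file basis be
virtually polycyclic? Which groups occur as subgroups of finitely presented
groups with regular file bases?
\end{quote}
As noted in \cite{Mur07}, there is one restriction. The normal form of a word
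can be found by enumerating the consequences of the relations, so the word
problem is solvable. It turns out that there is no other restriction.

\begin{theorem}\label{th:1}
For every finitely presented group $P$ with solvable word problem, there is a
group $G$ such that:
\begin{enumerate}
\item $G$ is finitely presented;
\item $G$ contains $P$ and a free group of rank $2$
(so it is not virtually polycyclic);
\item $G$ has a regular file basis of $12$ elements;
\item $G$ is torsion-free if $P$ is.
\end{enumerate}
\end{theorem}

The second theorem concerns groups that were not built for this purpose: Brin's
groups $nV$ \cite{Bri04} and their twisted versions, introduced by Belk and
Zaremsky \cite{BZ}. The definitions are recalled in Section~\ref{s:con}.

\begin{theorem}\label{th:2}
Let a finitely presented group $\Gamma$ act faithfully on a countable (possibly
finite or empty) set $S$, with finitely generated point stabilizers and finitely
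many orbits of two-element subsets. Let $S^+$ be $S$ with two fixed points
added. Then the finitely presented simple group $S^+V_\Gamma$ has a regular file
basis of $39$ elements. In particular, every Brin--Thompson group $nV$ with
$n\ge2$ has such a basis, and hence is boundedly generated.
\end{theorem}

\begin{corollary}
The following conditions on a finitely generated group are equivalent:
\begin{enumerate}
\item it has solvable word problem;
\item it embeds in a finitely presented group with a regular file basis;
\item it embeds in a finitely presented simple group with a regular file basis
of $39$ elements.
\end{enumerate}
\end{corollary}

The implication (1)$\Rightarrow$(3) uses a theorem from OpenAI's preprint
\cite{OAI}, which proves the Boone--Higman conjecture. Nothing else below
depends on that preprint.

The classical non-solvable examples of bounded generation are the groups
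$SL_n(\Z)$, $n\ge3$ \cite{CK}. Infinite simple boundedly generated groups were
constructed in \cite{Mur05}. Neither result gives uniqueness of exponents. The
closest earlier work is therefore \cite{Mur07}.

The inductive choice of relations in \cite{Mur07} is replaced here by the
successive powers of one group element, which acts as a reversible machine. By
Kleene's recursion theorem, the machine may consult its own description. It
determines which elements still lack a normal form, and supplies exactly one
for each of them.

Several ingredients are borrowed. Machines were realized as prefix replacements
by Moore \cite{Moo}, and as elements of $2V$ by Belk and Bleak \cite{BB}.
Callard and Salo \cite{CS} used their powers to obtain distortion. Recording
history to make a machine reversible is the method of Lecerf and Bennett (see
\cite{Ben}). The commutator identities in Section~\ref{s:simple} follow Burago,
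Ivanov and Polterovich \cite{BIP}. The groups $K(M)$ below are variants of
labelled Thompson groups (see \cite{WWZZ}), and the proof that $G$ is finitely
presented adapts arguments of Cornulier \cite{Cor} and of Freyd and Heller
\cite{FH}. Ascending HNN extensions of groups containing copies of themselves
are used in \cite{BDM}, and, together with the recursion theorem, in \cite{OAI}.

Both theorems rest on the Main Lemma of Section~\ref{s:main}. Their proofs are
completed in Sections \ref{s:tf} and~\ref{s:simple}.

\section{Group constructions}\label{s:con}

Groups act on the left, and $[g,h]=ghg^{-1}h^{-1}$.

Let $\Ca=\{0,1\}^\N$ and $X=\Ca\times\Ca$. Call the two coordinates of a point
of $X$ its \emph{stacks}. A \emph{brick} is a set $u_1\Ca\times u_2\Ca$, where
$u_1,u_2$ are binary words. A \emph{prefix map} between bricks has the form
$(u_1\xi_1,u_2\xi_2)\mapsto(v_1\xi_1,v_2\xi_2)$. The group $2V$ consists of the
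bijections of $X$ that are prefix maps on the bricks of some finite partition.
It is finitely presented \cite{Bri05}.

Any two nonempty clopen subsets of $X$ can be cut into the same number of
bricks, so there is a piecewise prefix bijection between them. Hence $2V$ is
transitive on nonempty proper clopen sets, with stabilizer $2V\times2V$. It is
also transitive on pairs of disjoint nonempty clopen sets that do not cover $X$.

\subsection*{The group $G$}
Let $P$ be as in Theorem~\ref{th:1}. By the Rips construction \cite{Rip}, there
is an epimorphism $\Lambda_0\to2V$ with finitely generated kernel, where
$\Lambda_0$ has a finite $C'(1/6)$ presentation in which no relator is a proper
power. Thus $\Lambda_0$ is torsion-free and has solvable word problem. Put
\[
\Lambda=\Lambda_0\times P\times F_1\times\dots\times F_8,
\]
where $F_i$ is free with basis $x_i,y_i$. Let $\Lambda$ act on $X$ through
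$\Lambda\to\Lambda_0\to2V$. The stabilizers of clopen sets in $\Lambda$ are
finitely generated.

For a group $M$, let $C(X,M)$ be the group of locally constant functions
$X\to M$, and put
\[
K(M)=C(X,M)\rtimes\Lambda .
\]
For $g\in M$ and a clopen set $A$, let $g_A$ be the function equal to $g$ on $A$
and to $1$ elsewhere. Then $\lambda g_A\lambda^{-1}=g_{\lambda A}$. Fix a brick
$U\ne X$.

\begin{proposition}
Let $M=\operatorname{Sym}(\N)$. There are an injective homomorphism
$\eta\colon K(M)\to M$ and an element $\tau\in M$ such that
$\tau\eta(k)\tau^{-1}=\eta\bigl(\eta(k)_U\bigr)$ for all $k\in K(M)$.
\end{proposition}

\begin{proof}
Let $X_0$ be the countable dense invariant set of points with eventually zero
stacks. The group $K(M)$ acts faithfully on $\Delta=\Lambda\times X_0\times\N$
by
\[
\lambda(\lambda',\xi,n)=(\lambda\lambda',\lambda\xi,n),\qquad
\varphi(\lambda',\xi,n)=(\lambda',\xi,\varphi(\xi)n),
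\]
where $\lambda\in\Lambda$ and $\varphi\in C(X,M)$. Let $\eta$ be an action on
$\N$ consisting of infinitely many copies of $\Delta$ and infinitely many fixed
points. The action $k\mapsto\eta(\eta(k)_U)$ consists of infinitely many copies
of the action $\eta$, together with fixed points. So the two actions are
isomorphic, and $\tau$ is an isomorphism between them.
\end{proof}

Identify $K(M)$ with its image in $M$. Then $\psi(g)=g_U$ is an injective
endomorphism of $M$, and
\begin{equation}\label{e:tau}
\tau k\tau^{-1}=\psi(k)\qquad(k\in K(M)).
\end{equation}
Put $\tau_1=\psi(\tau)$, and define
\[
G=\langle\Lambda,\tau,\tau_1\rangle,\qquad K=K(G).
\]
The group $K$ is generated by $\Lambda$ and $\psi(G)$. By \eqref{e:tau},
\begin{equation}\label{e:psi}
\psi(\lambda)=\tau\lambda\tau^{-1}\quad(\lambda\in\Lambda),\qquad
\psi(\tau)=\tau_1,\qquad \psi(\tau_1)=\tau\tau_1\tau^{-1}.
\end{equation}
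Hence $K$ is a finitely generated subgroup of $G$, and $G=\langle K,\tau\rangle$.
Moreover, $\tau K\tau^{-1}=\psi(K)$ is a proper subgroup of $K$.

\begin{remark}\label{r:N}
Whenever $\tau K\tau^{-1}$ is a proper subgroup of a group $K$, the union $N$ of
the strictly increasing chain $\tau^{-j}K\tau^j$ is normal in
$\langle K,\tau\rangle$. The quotient is infinite cyclic. Indeed, a power of
$\tau$ lying in $N$ normalizes a term of the chain, so its exponent is zero.
\end{remark}

\subsection*{The group $\cG$}
Let $\Gamma$ and $S$ be as in Theorem~\ref{th:2}, and let
$S^+=\{1,2\}\sqcup S$. Write $\Ca^{S^+}=X\times\Ca^S$. Consider the maps which
delete given prefixes from finitely many coordinates, permute the coordinates
by an element of $\Gamma$, and add given prefixes to finitely many coordinates.
The group $\cG=S^+V_\Gamma$ consists of the bijections of $\Ca^{S^+}$ that are
assembled from finitely many such maps with disjoint domains. For trivial
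$\Gamma$ and $|S|=n-2$, it is $nV$.

The group $\cG$ contains $\Gamma$ and is simple \cite[Theorem~3.4]{BZ}. By
\cite{Zar}, the twisted Brin--Thompson group of a faithful action is finitely
presented if and only if the action satisfies the three finiteness hypotheses
of Theorem~\ref{th:2}. Adding two fixed points preserves these hypotheses. So
$\cG$ is finitely presented. Being simple, it has solvable word problem
\cite{Kuz}.

\section{Definitions}

A \emph{program} takes no input and prints a finite or infinite sequence. It
need not halt when the sequence is finite. Group elements are given by words in
fixed generators. When the word problem is solvable, an element known to lie in
a finitely generated subgroup can be rewritten, by search, in the generators of
that subgroup. This is done without comment.

An \emph{$m$-fold product} in a group is a map
\[
V(k_1,\dots,k_m)=b_0c_1^{k_1}b_1\dots c_m^{k_m}b_m\qquad(k_i\in\Z)
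\]
with fixed elements $b_i,c_i$.

\begin{remark}\label{r:const}
If an $m$-fold product is a bijection onto the group, then the elements
$(b_0\dots b_{i-1})c_i(b_0\dots b_{i-1})^{-1}$ form a regular file basis.
\end{remark}

\begin{definition}
Let $\Pi\le L$ be finitely generated groups. Call $\Pi$
\emph{$m$-programmable} in $L$ if there is an algorithm with the following input
and output. The input is a program printing elements $f_1,f_2,\dots$ of $\Pi$.
The output is an $m$-fold product $V$ in $L$, and a procedure deciding
membership in a set of integers $n_1<n_2<\dots$, one for each $f_j$, such that
\[
V(k,\dots,k)=\begin{cases}f_j&\text{if }k=n_j,\\
1&\text{for all other }k\in\Z.\end{cases}
\]
The numbers $n_j$ are called \emph{special}.
\end{definition}

Let $Y$ be a nonempty set and $D=X\times Y$. The group $2V$ acts on $D$ through
the first factor. The \emph{weight} of a point of $D$ is the number of ones in
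its two stacks. A \emph{region} is a set $A\times Y$, where $A\subset X$ is
nonempty and clopen. It is a \emph{box} if $A$ is a brick.

Prefixing identifies $D$ with any box, and does not decrease weights. An ordered
family of $r$ disjoint boxes is thus identified with
$D(r)=\{1,\dots,r\}\times D$. Families of boxes are always chosen so as not to
cover $D$. If $r\le r'$, then $D(r)$ is regarded as a subset of $D(r')$.

Let $\cE$ be a group of permutations of $D$ containing $2V$. Write $\cE(R)$ for
the subgroup of elements supported in a region $R$. A permutation of $D(r)$ is
\emph{admissible} if its copy on a family of $r$ boxes, extended by the
identity, belongs to $\cE$. The choice of the family does not matter, since
$2V$ carries any such family to any other by prefix maps.

\begin{definition}
A \emph{gate of side $i$} on $D(r)$, where $i\in\{1,2\}$, is an admissible
permutation that commutes with prefixing any word to the stack $3-i$.
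\end{definition}

The \emph{shift} is the following permutation of $\{-,\circ,+\}\times D$. Only
the index and the first stack are displayed, and nothing else changes:
\[
(-,1\xi)\mapsto(-,\xi),\quad(-,0\xi)\mapsto(\circ,\xi),\quad
(\circ,\xi)\mapsto(+,0\xi),\quad(+,\xi)\mapsto(+,1\xi).
\]
For $i\ne0$, its $i$th power sends $(\circ,\xi)$ to $(\pm,1^{|i|-1}0\xi)$, where
the sign is that of $i$. So the images of $\{\circ\}\times D$ under its powers
are pairwise disjoint.

\section{The Main Lemma}\label{s:main}

Three propositions precede the Main Lemma. The first two make powers of group
elements compute. The third chooses what they compute.

\begin{proposition}\label{p:clock}
Let $\fA$ be a finite alphabet in which each letter has a side, $1$ or $2$. Put
$Q=\fA\sqcup\{0,*\}$. From a program printing letters of $\fA$ one can compute a
piecewise prefix bijection $t$ of $Q\times X$ such that
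\[
t^n(0,\xi_1,\xi_2)=(q_n,u_{n,1}\xi_1,u_{n,2}\xi_2)\qquad(n\in\Z),
\]
where $q_n$ and the words $u_{n,i}$ do not depend on $\xi_1,\xi_2$, and:
\begin{enumerate}
\item $q_n=*$ for $n<0$, $q_n\ne0$ for $n>0$, and the terms of
$q_1,q_2,\dots$ that lie in $\fA$ form the printed sequence;
\item if $q_n$ is a letter of side $i$, then $u_{n,i}$ is empty;
\item the word $u_{n,1}u_{n,2}$ contains at least $|n|-1$ ones.
\end{enumerate}
\end{proposition}

\begin{proof}
Run the program on a deterministic machine with finitely many states and two
stacks over a finite alphabet. Each state is assigned one of the stacks. It
either pushes a prescribed letter on that stack and passes to a prescribed
state, or pops the top letter and passes to a state determined by that letter.

Two stacks can hold the tape of a Turing machine, so the following can be
arranged. The machine starts with empty stacks, in a state $p_0$ to which no
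instruction leads, and it never stops. Its first two moves push a bottom marker
on each stack. A popped marker is always pushed back by the next move. To print
a letter $s$ of side $i$, the machine transfers the contents of stack $i$ to the
other stack, pops the marker of stack $i$, and enters a state named $s$. This
state pushes the marker back, after which the stacks are restored. The state
$s$ is not entered in any other way.

Now make the machine reversible. The new states are the pairs $(p,\epsilon)$,
where $p$ is an old state and $\epsilon\in\{1,2\}$. The start state is
$(p_0,1)$. Enlarge the stack alphabet by \emph{tags} $(p,\epsilon,z)$, where $z$
is an old letter or a new symbol $\diamond$. If $p$ is assigned the stack $i$,
the rules in the state $(p,\epsilon)$ are these.
\begin{itemize}
\item Suppose that $p$ pushes $z$ and passes to $p'$. Push $z$ and then two
copies of $(p,\epsilon,z)$ on stack $i$, and pass to $(p',i)$.
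\item Suppose that $p$ pops, and the top of stack $i$ is an old letter $z$
leading to $p'$. Pop $z$, push two copies of $(p,\epsilon,z)$ on stack $3-i$,
and pass to $(p',3-i)$.
\item Suppose that $p$ pops, and the top of stack $i$ is a tag. Move this tag
to stack $3-i$, push two copies of $(p,\epsilon,\diamond)$ over it, and pass to
$(p,3-i)$.
\end{itemize}
The third rule is applied only finitely many times in a row. So the new machine
simulates the old one, if tags are ignored. No tag is ever placed below a
marker. Hence, for a letter $s$ of side $i$, stack $i$ is empty whenever the
state $(s,3-i)$ is reached. Every move increases the total number of letters.

Encode the stack letters by distinct binary words of a common length, each
containing a one. Every rule becomes a prefix map between bricks in copies of
$X$ indexed by the states. The domains of the rules are pairwise disjoint. So
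are their ranges: the new state names the stack that has just received a tag,
and that tag determines the rule (together, in the third case, with the letter
below its two copies).

Add a state $\flat$ with the rules
\[
(\flat,1\xi_1,\xi_2)\mapsto(\flat,\xi_1,\xi_2),\qquad
(\flat,0\xi_1,\xi_2)\mapsto((p_0,1),\xi_1,\xi_2),
\]
and add one more state that occurs in no rule. The union of the domains and the
union of the ranges are proper clopen sets. So the rules extend effectively to
a piecewise prefix bijection $t$. Rename $(p_0,1)$ as $0$, and rename $(s,3-i)$
as $s$ for each letter $s$ of side $i$. Merge all other states into $*$ by a
complete prefix code on the first stack.

The run from empty stacks never reads below the letters it has written, so it
is unaffected by the tails $\xi_1,\xi_2$. This gives the assertions for
$n\ge0$. For $n<0$ they follow from the rules for $\flat$.
\end{proof}

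Call $t$ the \emph{clock} of the program. The sequence $q_n$ is computable from
the program. Let $t$ act on $Q\times D(r)$, leaving the index and the
$Y$-coordinate unchanged, and put
\[
\kappa_n(\delta)=t^n(0,\delta)\qquad(\delta\in D(r)).
\]
By (1), the maps $\kappa_n$, $n\in\Z$, have pairwise disjoint images.

Suppose that each letter $s$ is assigned a gate $\mu_s$ on $D(r)$ of the same
side. Let $\mu$ act as $\mu_s$ on $\{s\}\times D(r)$, and trivially elsewhere.
By (2),
\begin{equation}\label{e:gate}
\mu\kappa_n=\kappa_n\mu_{q_n}\ \text{ if }q_n\in\fA,\qquad
\mu\kappa_n=\kappa_n\ \text{ otherwise}.
\end{equation}
Therefore
\begin{equation}\label{e:run}
(\mu t)^n\kappa_0=\kappa_n\alpha_n\qquad(n\in\Z).
\end{equation}
Here $\alpha_n=1$ for $n\le0$. For $n>0$, it is the product, from right to left,
of the gates assigned to the letters among $q_1,\dots,q_n$.

\begin{proposition}\label{p:prog}
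Let $\fS$ be a finite set of gates on $D(r)$, closed under inversion. Let
$z_1,\dots,z_d$ be gates of side $1$, and let
$\epsilon_1,\dots,\epsilon_d\in\{\pm1\}$. Let $\Pi$ be a finitely generated
group of admissible permutations of $D(r)$. Suppose that for every $f\in\Pi$ one
can compute words $\beta_1,\dots,\beta_d$ in $\fS$ such that
\[
f=[\beta_1,z_1]^{\epsilon_1}\dots[\beta_d,z_d]^{\epsilon_d}.
\]
Let $\cU$ be a family of $r$ boxes properly contained in a region $R$, with
$\cE(R)$ finitely generated. Then the copy of $\Pi$ on $\cU$ is
$8d$-programmable in $\cE(R)$.
\end{proposition}

\begin{proof}
Let $\fA$ consist of a letter $\#$ of side $1$ and of the pairs $(i,s)$, where
$1\le i\le d$ and $s\in\fS$. Give $(i,s)$ a side of the gate $s$.

Convert a program printing $f_1,f_2,\dots$ as follows. When $f_j$ appears,
compute the corresponding words $\beta_{1,j},\dots,\beta_{d,j}$. For each $i$,
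print letters $(i,s)$ spelling $\beta_{i,j}\beta_{i,j-1}^{-1}$ from right to
left, where $\beta_{i,0}=1$. Then print $\#$. Take the clock of the converted
program, and call $n$ special if $q_n=\#$.

Fix two families of boxes $\cP,\bar\cP$ in $R$, each identified with
$Q\times D(r)$. Choose them so that both have $\cU$ as their part
$\{0\}\times D(r)$ and they are otherwise disjoint. Let $t$ and $\bar t$ be the
copies of the clock on $\cP$ and $\bar\cP$. These are elements of $2V$ supported
in $R$. Such elements form a copy of $2V$, so words for $t$ and $\bar t$ can be
computed from their tables.

Let $\mu_i$ act on $\cP$ by assigning the gate $s$ to the letter $(i,s)$ for each
$s\in\fS$, and the identity to all other letters. Let $\bar z_i$ act as $z_i$ on
the part $\{\#\}\times D(r)$ of $\bar\cP$, and trivially elsewhere. These
elements do not depend on the program. Consider
\begin{equation}\label{e:V}
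\prod_{i=1}^d\bigl[\,t^{-k}(\mu_it)^k,\ \bar t^{\,-k}\bar z_i\bar t^{\,k}\,
\bigr]^{\epsilon_i}.
\end{equation}
This is the value at $(k,\dots,k)$ of an $8d$-fold product.

The first entry of the $i$th commutator is supported in $\cP$. By \eqref{e:run},
it preserves $\cU$, and it acts there as $\beta_{i,j}$ if $k=n_j$. The second
entry is supported in $\bar\cP$. By \eqref{e:gate}, it acts on $\cU$ as $z_i$ if
$k$ is special, and trivially otherwise. Since $\cP\cap\bar\cP=\cU$, the
commutator is trivial outside $\cU$. Hence \eqref{e:V} equals $f_j$ if $k=n_j$,
and equals $1$ if $k$ is not special.
\end{proof}

\begin{proposition}\label{p:sieve}
Let $\Omega$ be a set whose elements are represented by words, with decidable
equality. Let $\theta$ be a computable permutation of $\Omega$. Let
$T\subset\Omega$ be recursively enumerable, and suppose that
$(n,\omega)\mapsto\theta^n(\omega)$ is a bijection $\Z\times T\to\Omega$. Put
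$\Omega_0=\bigcup_{n\ge1}\theta^n(T)$.

Suppose that every program $e$ printing elements of $\Omega_0$ determines
pairwise disjoint subsets $M_e$ and $M_e(f)$, $f\in\Omega_0$, of $T$. Suppose
that membership of elements of $T$ in these subsets is decidable, uniformly in
$e$ and $f$. Then some program $e$ prints distinct elements $f_1,f_2,\dots$ such
that
\[
M_e\sqcup\bigsqcup_j\bigl(\{f_j\}\sqcup M_e(f_j)\bigr)
\]
meets every orbit of $\theta$ exactly once.
\end{proposition}

\begin{proof}
Since $\Omega_0$ is recursively enumerable, every program may be read as
printing elements of $\Omega_0$, by their numbers. List $T$ without repetitions
as $\omega_1,\omega_2,\dots$.

Given $e$, let $e^*$ be the program that examines $\omega_1,\omega_2,\dots$ in
turn, as follows. If $\omega_i$ lies in $M_e$, or in $M_e(f)$ for some $f$
already printed by $e^*$, then nothing is done. Otherwise $\omega_i$ is
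\emph{selected}, and $e^*$ prints $\theta^n(\omega_i)$ for the least $n\ge1$ such
that $M_e(\theta^n(\omega_i))$ contains none of $\omega_1,\dots,\omega_i$. Such
an $n$ exists, because these sets are disjoint for distinct $n$.

The map $e\mapsto e^*$ is computable. By Kleene's recursion theorem
\cite[Chapter~11]{Rog}, there is an $e$ that prints the same sequence as $e^*$.
For this $e$, a selected element lies neither in $M_e$ nor in any $M_e(f_j)$,
and its orbit contains exactly one $f_j$. Every other element of $T$ lies in
exactly one of these sets, and its orbit contains no $f_j$.
\end{proof}

\begin{main_lemma}
Let $H$ be a group with solvable word problem, generated by a finitely generated
subgroup $K$ and an element $\tau$. Suppose that $K_0=\tau K\tau^{-1}$ is a
proper subgroup of $K$. Let $u\in K_0$, and put $\theta(g)=\tau g\tau^{-1}u$.
Let $m\ge2$, let $F_0,\dots,F_m$ be free subgroups with bases $x_i,y_i$, and let
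$L$ be a finitely generated subgroup, such that there are internal direct
products
\[
K_0\times F_0\le L,\qquad L\times F_1\times\dots\times F_m\le K.
\]
Assume the following.
\begin{enumerate}
\item[(a)] Membership of elements of $K$ in $K_0$ is decidable.
\item[(b)] No element $g$ satisfies $\theta^{-n}(g)\in K_0$ for all $n\ge0$.
\item[(c)] An algorithm assigns to every $g\in K$ elements $h_i(g)\in F_i$,
$0\le i\le m$. For $i\ge1$, the element $h_i(g)$ is the $F_i$-component of $g$
whenever $g\in L\times F_1\times\dots\times F_m$. The element $h_0(g)$ is the
$F_0$-component of $g$ whenever $g\in K_0\times F_0\times\dots\times F_m$.
\item[(d)] $K_0\times\langle y_0\rangle$ is $m$-programmable in $L$.
\end{enumerate}
Then $H$ has a regular file basis of $m+4$ elements.
\end{main_lemma}

\begin{proof}
Put $K_j=\tau^{-j}K_0\tau^j$, so that $K_1=K$. Put $N=\bigcup_jK_j$ and
$T=K\setminus K_0$. Since $u\in K_0$, the map $\theta$ permutes $N$ and carries
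$K_j$ onto $K_{j-1}$ for every $j\ge1$. Hence the sets
$\theta^{-n}(T)=K_{n+1}\setminus K_n$, $n\ge0$, partition $N\setminus K_0$. By
(b), every orbit of $\theta$ on $N$ meets $N\setminus K_0$. So the sets
$\theta^n(T)$, $n\in\Z$, partition $N$, and those with $n\ge1$ partition $K_0$.
By (a), the set $T$ is recursively enumerable.

Let $e$ be a program printing elements $f_1,f_2,\dots$ of $K_0$. Apply (d) to the
program printing $f_1y_0^{-1},f_2y_0^{-1},\dots$. This gives an $m$-fold product
$V$ and special numbers $n_j$. Define
\[
W(p,k_1,\dots,k_m,q)=x_0^p\,V(k_1,\dots,k_m)\,y_0\,x_0^{-q}\cdot
\prod_{i=1}^{m-1}x_i^py_i^{k_i-k_{i+1}}x_i^{-q}\cdot y_m^{p-k_1}.
\]
Distinct direct factors commute, so $W$ is an $(m+2)$-fold product in $K$.
Explicitly, if $V=b_0c_1^{k_1}b_1\dots c_m^{k_m}b_m$, then $W$ equals
\begin{multline*}
(x_0\dots x_{m-1}y_m)^p\,b_0\,(c_1y_1y_m^{-1})^{k_1}\,b_1\,
(c_2y_1^{-1}y_2)^{k_2}\dots\\
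\dots b_{m-1}\,(c_my_{m-1}^{-1})^{k_m}\,b_my_0\,(x_0\dots x_{m-1})^{-q}.
\end{multline*}
Consider 3 cases.

Case 1: $k_1,\dots,k_m$ are not all equal. Then, for some $i$ with
$1\le i\le m-1$, the $F_i$-component of $W$ lies outside $\langle x_i\rangle$.
This component determines $p$ and $q$. The remaining components in
$F_1,\dots,F_m$ then determine $k_1,\dots,k_m$.

Case 2: $k_1=\dots=k_m=k$, and $k$ is not special. Then
\[
W=x_0^py_0x_0^{-q}\cdot(x_1\dots x_{m-1})^{p-q}\,y_m^{p-k}.
\]
The components in $F_0$ and $F_m$ determine $p$, $q$ and $k$.

Case 3: $k_1=\dots=k_m=n_j$. Then
\[
W=f_j\cdot(x_0\dots x_{m-1})^{p-q}\,y_m^{p-n_j}.
\]
As $(p,q)$ runs over $\Z^2$, this lists without repetitions the coset $f_jE$,
where $E=\langle x_0\dots x_{m-1},\,y_m\rangle\cong\Z^2$.

Let $M_e$ be the set of values of $W$ in Cases 1 and 2. For $f\in K_0$, put
$M_e(f)=fE\setminus\{f\}$. The components show that all these sets lie in $T$
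and are pairwise disjoint. They also show that $W$ is injective on the tuples of
Cases 1 and 2 taken together.

Membership in these sets is uniformly decidable. Indeed, for $g\in K$ the
elements $h_i(g)$ leave at most one possible tuple in Case 1 and at most one in
Case 2. Each can be checked, using the word problem and the test for special
numbers. Likewise, the elements $h_i(f^{-1}g)$ leave at most one element of $E$
that could equal $f^{-1}g$.

Choose $e$ by Proposition~\ref{p:sieve}, with $\Omega=N$. Then $W$ is injective,
and its image meets every orbit of $\theta$ on $N$ exactly once. Put
$\sigma=u^{-1}\tau$, so that $\theta(g)=\tau g\sigma^{-1}$. For
$\mathbf k\in\Z^{m+2}$,
\[
\tau^iW(\mathbf k)\sigma^j=\theta^i\bigl(W(\mathbf k)\bigr)\,\sigma^{i+j}.
\]
The map $\theta$ acts freely on $N$. By Remark~\ref{r:N}, the powers of $\sigma$
form a transversal of $N$ in $H$. Hence this $(m+4)$-fold product is a bijection
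onto $H$, and Remark~\ref{r:const} applies.
\end{proof}

\section{Properties of the group $G$}\label{s:tf}

Return to $G$, $K=K(G)$, $\tau$ and $\psi$ from Section~\ref{s:con}. Put
$K_0=\psi(K)$. Consider words whose letters are $\tau^{\pm1}$, $\tau_1^{\pm1}$
and elements of $\Lambda$. The \emph{height} $\|w\|$ of a word is the number of
its letters other than $\tau^{\pm1}$. The height $\|g\|$ of an element is the
least height of a word representing it. Call a word \emph{balanced} if its
exponent sum in $\tau$ is zero. By Remark~\ref{r:N}, every word representing an
element of $K$, or an element of finite order, is balanced. A balanced word of
height $0$ is freely trivial.

\begin{lemma}\label{l:height}
From a balanced word $w$ of positive height one can compute $j\in\Z$,
$\lambda\in\Lambda$ and $\varphi\in C(X,G)$ such that
$\tau^jw\tau^{-j}=\varphi\lambda$, with all values of $\varphi$ given by words
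of height less than $\|w\|$.
\end{lemma}

\begin{proof}
The word $w$ is freely equal to a product of $\|w\|$ factors $\tau^is\tau^{-i}$,
where $s\in\Lambda\cup\{\tau_1^{\pm1}\}$. Conjugate by a power of $\tau$ so that
the least $i$ is $0$. A factor with $i=0$ lies in $\Lambda$ or equals
$\psi(\tau^{\pm1})$. For the other factors, \eqref{e:tau} gives
\begin{equation}\label{e:down}
\tau^is\tau^{-i}=\psi(\tau^{i-1}s\tau^{1-i})\qquad(i\ge1).
\end{equation}
Multiply the factors in $C(X,G)\rtimes\Lambda$. A factor with $i\ge1$ contributes
at most $1$ to the height of each value of $\varphi$. A factor with $i=0$
contributes nothing, and there is at least one such factor.
\end{proof}

\begin{property}\label{pr:wp}
The word problem of $G$ and the membership problem for $K$ in $G$ are solvable.
\end{property}

\begin{proof}
Only balanced words $w$ of positive height need be considered. Apply
Lemma~\ref{l:height}. Then $w=1$ if and only if $\lambda=1$ and all values of
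$\varphi$ are trivial. This is decided by recursion on the height.

If $j\le0$, then $w\in K$. If $j>0$, then $w\in K$ if and only if
$\varphi\lambda$ lies in $\tau^jK\tau^{-j}=\psi(\tau^{j-1}K\tau^{1-j})$. This
means that $\lambda=1$ and $\varphi=g_U$ for an element $g$ with
$\tau^{1-j}g\tau^{j-1}\in K$. The last condition concerns a word of smaller
height, so recursion applies again.
\end{proof}

\begin{lemma}\label{l:fp}
If $M$ is finitely presented, then $K(M)$ is the quotient of $M*\Lambda$ by
finitely many relations, where $g\in M$ is sent to $g_U$.
\end{lemma}

\begin{proof}
First require the generators of $M$ to commute with the generators of the
stabilizer of $U$ in $\Lambda$. Then $g_{\lambda U}=\lambda g\lambda^{-1}$ is
well defined, so $g_A$ is defined for every nonempty proper clopen set $A$.
Next fix disjoint nonempty clopen sets $A,B$ that do not cover $X$. Impose
\[
[g_A,h_B]=1,\qquad g_{A\cup B}=g_Ag_B
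\]
for all generators $g,h$ of $M$. These relations then hold for all $g,h\in M$
and, by transitivity, for all such pairs $A,B$.

Now every word can be rewritten as $(g_1)_{A_1}\dots(g_n)_{A_n}\lambda$, where
$A_1,\dots,A_n$ partition $X$ and $n\ge3$. Its image in $K(M)$ is trivial only
if $\lambda$ and all $g_i$ are trivial.
\end{proof}

\begin{property}\label{pr:fp}
The group $G$ is finitely presented.
\end{property}

\begin{proof}
Let $\Phi$ be the free product of $\Lambda$ and a free group on symbols
$\tau,\tau_1$. The formulas \eqref{e:psi} define an endomorphism $\psi$ of
$\Phi$, and the natural map $\Phi\to G$ commutes with $\psi$.

Map $\Phi*\Lambda$ to $\Phi$ by $\psi$ on the first factor and by inclusion on
the second. Let $\cR$ consist of the images of the relators given by
Lemma~\ref{l:fp} for $M=\Phi$, together with the words
\[
\psi^2(s)^{-1}\,\tau\psi(s)\tau^{-1},
\]
where $s$ runs over a finite generating set of $\Phi$. All elements of $\cR$ are
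trivial in $G$. So the finitely presented group
\[
\tilde G=\Phi/\langle\!\langle\,\cR\cup\psi(\cR)\,\rangle\!\rangle
\]
maps onto $G$.

The equality $\psi^2(g)=\tau\psi(g)\tau^{-1}$ holds in $\tilde G$ for all
$g\in\Phi$, since both sides are homomorphisms $\Phi\to\tilde G$ that agree on
generators. In particular, $\psi^2(\cR)$ is trivial in $\tilde G$. Hence $\psi$
descends to $\tilde G$. It follows, by induction on $i$, that \eqref{e:down}
holds in $\tilde G$. There is also a homomorphism $K(\Phi)\to\tilde G$ that is
the natural map on $\Lambda$ and sends $g_U$ to $\psi(g)$. Thus the computation
in Lemma~\ref{l:height} is valid in $\tilde G$, with $\varphi\in C(X,\Phi)$.

Let $w$ be a word of positive height that is trivial in $G$. Then $\lambda=1$,
and the values of $\varphi$ are trivial in $G$. By induction on the height, they
are trivial in $\tilde G$. The image of $\varphi$ in $\tilde G$ is a product of
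conjugates of elements $\psi(g)$, where $g$ is a value of $\varphi$. Since
$\psi$ descends to $\tilde G$, this image is trivial. Hence $\tilde G\cong G$.
\end{proof}

\begin{property}\label{pr:tf}
If $P$ is torsion-free, then so is $G$.
\end{property}

\begin{proof}
The group $\Lambda$ is torsion-free. Suppose that $G$ has nontrivial elements of
finite order, and take one of least height. By Lemma~\ref{l:height}, it is
conjugate to $\varphi\lambda$, where the values of $\varphi$ have smaller height.
Then $\lambda=1$, so these values have finite order. Hence they are all trivial,
a contradiction.
\end{proof}

\begin{property}\label{pr:basis}
The group $G$ has a regular file basis of $12$ elements.
\end{property}

\begin{proof}
Choose five disjoint bricks that do not cover $X$, the second of which is $U$.
Call the fourth one $U'$. Apply the Main Lemma with $H=G$, $m=8$, the direct
factors $F_1,\dots,F_8$ of $\Lambda$, and
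\[
L=C(X,G)\rtimes(\Lambda_0\times P),\qquad x_0=(x_1)_{U'},\qquad
y_0=(y_1)_{U'},\qquad u=\psi(\lambda_0),
\]
where $\lambda_0$ is any nontrivial element of $\Lambda$. Then
$K=L\times F_1\times\dots\times F_8$ and $K_0\times F_0\le L$.

Condition (a) follows from Property~\ref{pr:wp}.

For (b), first let $h=\varphi\lambda\in K$ with $\lambda\ne1$. Then every value
of $\varphi$ has height less than $\|h\|$. To see this, apply
Lemma~\ref{l:height} to a word of least height for $h$. If $j<0$, then
$h\in K_0$, contrary to $\lambda\ne1$. If $j>0$, then $\tau^jh\tau^{-j}$ takes on
$U$ the value $\tau^{j-1}h\tau^{1-j}$. This value has height $\|h\|$, contrary
to the lemma. So $j=0$, as required.

Now suppose that $\theta^{-n}(g)=\psi(g_n)$ with $g_n\in K$ for all $n\ge0$. Then
\[
\psi(g_n)=\tau\psi(g_{n+1})\tau^{-1}\psi(\lambda_0)
=\psi\bigl(\psi(g_{n+1})\lambda_0\bigr).
\]
So $g_n=(g_{n+1})_U\,\lambda_0$. Hence $\|g_{n+1}\|<\|g_n\|$ for all $n$, which is
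impossible.

For (c), write $g\in K$ as $\varphi\lambda$. For $i\ge1$, let $h_i(g)$ be the
$F_i$-component of $\lambda$. Let $g'$ be the value of $\varphi$ at a fixed point
of $U'$. Put $h_0(g)=h_1(g')_{U'}$ if $g'\in K$, and $h_0(g)=1$ otherwise.

For (d), let $Y=G$. The finitely generated group $\cE=C(X,G)\rtimes2V$ acts
faithfully on $D=X\times Y$, with functions acting by left multiplication on
$Y$. The five bricks give a family $\cU=D(5)$. Let $\fS$ consist of the gates
that multiply the $Y$-coordinate by a generator of $G$, or by its inverse, on
box $1$ only or on box $3$ only.

Let $z$ be a gate that changes only the index and the first stack, and maps box
$1$ onto the union of boxes $1,2$, box $3$ onto the union of boxes $3,4$, and the
union of boxes $2,4,5$ onto box $5$. Given $g\in K$ and $l\in\Z$, let $\beta$ be
the function equal to $g^{-1}$ on the first brick, to $y_1^{-l}$ on the third,
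and to $1$ elsewhere. It is a word in $\fS$, and
\[
[\beta,z]=g_U\,(y_1^l)_{U'}=\psi(g)\,y_0^l.
\]
By Proposition~\ref{p:prog}, with $d=1$ and $R=D$, the group
$K_0\times\langle y_0\rangle$ is $8$-programmable in $\cE$.

It remains to lift from $\cE$ to $L$. In \eqref{e:V}, the element $\mu_1$ lies in
$C(X,G)$, and $t,\bar t,\bar z_1$ lie in $2V$. Replace each of the latter three
by one preimage in $\Lambda_0$. The first entry of the commutator then lies in
the normal subgroup $C(X,G)$ of $L$, and so does the commutator. The projection
$L\to\cE$ is injective on $C(X,G)$. Hence the values of \eqref{e:V} are
unchanged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:1}]
The group $G$ contains $\Lambda$, and therefore $P$ and $F_1$. The other
assertions are Properties \ref{pr:fp}--\ref{pr:basis}.
\end{proof}

\section{Properties of the group $\cG$}\label{s:simple}

In this section $Y=\Ca^S$ and $\cE=\cG$. The symbols $\tau$, $K$, $L$, $F_i$
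receive new meanings.

For every region $R$, the group $\cG(R)$ is isomorphic to $\cG$. Any two nonempty
clopen subsets of $D$ can be matched by finitely many prefix replacements.
Consequently, if an element of $\cG$ maps one proper clopen subset of $R$ onto
another, then its restriction to the first extends to an element of $\cG(R)$.

Put
\[
O_n=(0^n\Ca\times0^n\Ca)\times Y,\qquad Z=\bigcap_nO_n,\qquad
A_j=D\setminus O_{j+1}.
\]
Since $Y$ is compact, every neighborhood of $Z$ contains some $O_n$. Define
$\tau\in2V$ as follows. It maps $O_2$ onto $O_1$ by deleting a zero from each
stack. On $A_0$ it prefixes $1$ to the first stack. It maps $A_1\setminus A_0$
onto the rest of $A_0$. Put
\[
K=\cG(A_1),\qquad K_0=\tau K\tau^{-1}=\cG(A_0),\qquad H=\langle K,\tau\rangle.
\]
Then $H$ consists of the elements that agree with some power of $\tau$ on some
$O_n$. In particular, $H$ fixes $Z$ pointwise.

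Fix a finite symmetric generating set of $\cG$. Choose $\nu\ge1$ such that, on
each piece of its definition, every generator deletes at most $\nu$ letters from
each stack and adds at most $\nu$. Let $g$ be a word of length $\ell$. Then $g$
increases weights by at most $2\nu\ell$. Since $\Gamma$ fixes the coordinates $1$
and $2$, induction on $\ell$ also gives
\begin{equation}\label{e:local}
g(0^{\nu\ell}\xi_1,0^{\nu\ell}\xi_2,\zeta)=(u_1\xi_1,u_2\xi_2,\zeta'),
\qquad|u_1|,|u_2|\le2\nu\ell,
\end{equation}
where $u_1,u_2,\zeta'$ depend only on $g$ and $\zeta$.

\begin{lemma}\label{l:dec}
Given $g\in\cG$ and a proper region $R$, one can decide whether $g$ is trivial on
$R$, whether $gZ\subset R$, and whether $g\in H$.
\end{lemma}

\begin{proof}
The element $g$ is trivial on $R$ if and only if it commutes with $\cG(R)$.
Indeed, if $g$ moves a point of $R$, then it moves a clopen subset of $R$ off
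itself, and fails to commute with the nontrivial elements supported there.
Generators of $\cG(R)$ are obtained by conjugating those for one fixed region by
an element of $2V$ computed from $R$. So the first question reduces to the word
problem.

Let $g$ have length $\ell$, and let $R$ be defined by prefixes of length at most
$l$. By \eqref{e:local}, $gZ\subset R$ if and only if $gO_{\nu\ell+l}\subset R$.
This holds if and only if $g\,\cG(O_{\nu\ell+l})\,g^{-1}$ is trivial on
$D\setminus R$.

If $g$ agrees with $\tau^n$ near $Z$, then in \eqref{e:local} one always has
$\zeta'=\zeta$ and $u_1=u_2=0^{\nu\ell-n}$. So $g\in H$ if and only if
$\tau^{-n}g$ is trivial on $O_{\nu\ell+1}$ for some $n$ with $|n|\le\nu\ell$.
\end{proof}

\begin{lemma}\label{l:gates}
For every $r_0$ there are $r\ge r_0$ and a finite set $\fS$ of gates on $D(r)$,
closed under inversion, with the following property. Every admissible
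permutation of $D(r_0)$ is the restriction of a word in $\fS$, and such a word
can be computed.
\end{lemma}

\begin{proof}
The admissible permutations of $D(r_0)$ form a copy of $\cG$, so it suffices to
treat finitely many generators. By \cite[Section~2]{BZ}, each is a composition
of bijections $D(l)\to D(l')$ of three kinds. The first kind permutes the copies
of $D$. The second acts on each copy by an element of $\Gamma$. The third splits
one copy into two according to the first letter of one coordinate, or is the
inverse of such a split.

Each of these bijections commutes with prefixing to at least one of the two
stacks. Take $r$ greater than all $l,l'$ that occur. Extend each bijection to a
gate on $D(r)$, mapping $D(r)\setminus D(l)$ onto $D(r)\setminus D(l')$ by prefix
maps that change only the index and the other stack.
\end{proof}

\begin{property}\label{pr:H}
The group $H$ has a regular file basis of $36$ elements.
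\end{property}

\begin{proof}
First construct a free group. Denote the words $1,01,001,0001$ by $b_s$, where
$s\in\{x^{\pm1},y^{\pm1}\}$. Let $s$ act on $\Ca$ by
\begin{align*}
\xi&\mapsto b_s\xi&&\text{if $\xi$ does not begin with $b_{s^{-1}}$},\\
b_{s^{-1}}\xi&\mapsto\xi&&\text{if $\xi$ does not begin with $b_s$},\\
b_{s^{-1}}b_s\xi&\mapsto b_sb_{s^{-1}}\xi&&\text{for all $\xi$}.
\end{align*}
The maps assigned to $s$ and $s^{-1}$ are mutually inverse. A reduced word
$s_1\dots s_n$ sends $000\dots$ to $b_{s_1}\dots b_{s_n}000\dots$, which contains
$n$ ones. So $x$ and $y$ generate a free group.

Take disjoint boxes $C_0,\dots,C_{32}$ in $A_1\setminus A_0$ that do not cover
it. Let $F_i$ be the copy of this free group acting on the first stack of $C_i$.
Put
\[
R=A_1\setminus(C_1\cup\dots\cup C_{32}),\qquad L=\cG(R).
\]
Choose a point $\delta\in A_0$ of finite weight, and $u\in K_0$ with
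$u\delta=\tau\delta$. Apply the Main Lemma with $m=32$.

Condition (a) follows from Lemma~\ref{l:dec}.

For (b), note that $\sigma=u^{-1}\tau$ fixes $\delta$. Suppose that
$\theta^{-n}(g)=\tau^{-n}g\sigma^n$ lies in $K_0$ for all $n\ge0$. Then
$g\delta\in\tau^nA_0$ for all $n\ge0$, so the first stack of $g\delta$ is
$111\dots$. But $g\delta$ has finite weight.

For (c), suppose that a word $g$ of length $\ell$ acts on $C_i$ as an element
$h\in F_i$. By comparing weights, the length of $h$ is at most $2\nu\ell$ plus a
constant. Lemma~\ref{l:dec} allows all such $h$ to be tested. Let $h_i(g)$ be the
one found, or $1$ if there is none.

For (d), it is enough to show that $\cG(A_0\cup C_0)$ is $32$-programmable in
$L$. Take $r$ and $\fS$ from Lemma~\ref{l:gates} with $r_0=6$. After conjugating
by an element of $2V$ supported in $R$, assume that $A_0\cup C_0$ is the first
box of a family $D(r)$ properly contained in $R$. Let $z$ be the shift on $D(3)$,
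with $D(1)$ in the role of $\{\circ\}\times D$. Let $z'$ interchange the boxes
$1,2,3$ with the boxes $4,5,6$. Both are gates of side $1$.

Let $f\in\cG(D(1))$. This group is perfect, so a search gives an expression
$f=[g_1,h_1]\dots[g_n,h_n]$ with $g_i,h_i\in\cG(D(1))$. Put
\[
g=\prod_{i=1}^nz^ig_iz^{-i},\qquad h=\prod_{i=1}^nz^ih_iz^{-i},\qquad
b=\prod_{i=0}^{n-1}z^i\,[g_{i+1},h_{i+1}]\dots[g_n,h_n]\,z^{-i}.
\]
Comparing the actions on the disjoint sets $z^iD(1)$ gives $f=[b,z][g,h]$. The
elements $g,h$ are supported in $D(3)$, which $z'$ moves off itself. Hence
\[
f=[b,z]\,[g,z']\,[h,z']\,[hg,z']^{-1}.
\]
Replace $b$, $g$, $h$ and $hg$ by words in $\fS$ with the same restrictions to
$D(6)$. The commutators do not change, because $z$ and $z'$ are supported in
$D(6)$. Now Proposition~\ref{p:prog} applies with $d=4$.
\end{proof}

\begin{property}\label{pr:cosets}
There are $a,v,w\in\cG$ and $\omega_1\in\cG/H$ such that the map
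$(l,i,k)\mapsto a^lv^iw^k\omega_1$ is a bijection $\Z^3\to\cG/H$.
\end{property}

\begin{proof}
Put $\Omega=\cG/H$. Equality in $\Omega$ is decidable by Lemma~\ref{l:dec}. A
coset $gH$ depends only on the restriction of $g$ to a neighborhood of $Z$. Call
$gZ$ the \emph{trace} of $gH$. It is a compact set of points of finite weight.

Let $a\in2V$ act on the first stack by
\[
1\xi\mapsto11\xi,\qquad00\xi\mapsto10\xi,\qquad01\xi\mapsto0\xi.
\]
Let $I$ and $J$ be the boxes where the first stack begins with $1$ and with $00$,
respectively. Then $a(I\cup J)=I$. The clopen sets $a^nI$ decrease as $n$
increases. Their union contains every point of finite weight, and their
intersection contains none. So for every trace there is a greatest $n$ such that
it lies in $a^nI$.

Let $T$ be the set of cosets whose trace lies in $I\cup J$ but not in $I$. By the
above and Lemma~\ref{l:dec}, the permutation $\theta=a$ and the set $T$ satisfy
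the hypotheses of Proposition~\ref{p:sieve}. The set $\Omega_0$ consists of the
cosets with trace in $I$.

The group $\cG(I)$ is transitive on $\Omega_0$. Indeed, let $gH,g'H\in\Omega_0$.
For large $n$, the sets $gO_n$ and $g'O_n$ are proper subsets of $I$. So the
restriction of $g'g^{-1}$ to $gO_n$ extends to an element of $\cG(I)$. Fix
$\omega_0\in\Omega_0$.

Take $r$ and $\fS$ from Lemma~\ref{l:gates} with $r_0=1$, and identify $I$ with
$D(1)$. Let $\fA=\fS\sqcup\{\#\}$, where $\#$ has side $1$. Assign to each letter
of $\fS$ the gate that it names, and assign the identity to $\#$.

Let $e$ be a program printing elements $f_1,f_2,\dots$ of $\Omega_0$. Convert it
as follows. When $f_j$ appears, search for $g_j\in\cG(I)$ with
$g_j\omega_0=f_j$. Compute a word $\beta_j$ in $\fS$ that restricts to $g_j$ on
$D(1)$. Print $\beta_j\beta_{j-1}^{-1}$ from right to left, where $\beta_0=1$, and
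then print $\#$. Take the clock $t$ of the converted program. Call special the
numbers $n_1<n_2<\dots$ at which $q_n=\#$.

Fix two families of boxes $\cP,\bar\cP$, each identified with $Q\times D(r)$.
Choose them so that they have the same part $\{\#\}\times D(r)$ and are otherwise
disjoint. Let the box $\{0\}\times D(1)$ of $\bar\cP$ be $I$, and let all other
boxes of both families lie in $J$. Put $\cP^\circ=\cP\setminus\bar\cP$. Fix two
more families $\cP^-,\cP^+$ in $J$, disjoint from each other and from the
previous ones, each identified with $\cP^\circ$.

Let $w$ be the copy of $\mu t$ on $\cP$. Let $v$ act as the clock on $\bar\cP$, as
the shift on $\cP^-\cup\cP^\circ\cup\cP^+$, and trivially elsewhere. Choose
$\rho\in2V$ that maps $I$ by the prefix map onto the box $\{0\}\times D(1)$ of
$\cP$. Put $\omega_1=\rho\omega_0$. Consider 2 cases.

Case 1: $k$ is not special. By \eqref{e:run}, the trace of $w^k\omega_1$ lies in
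$\kappa_k(D(r))\subset\cP^\circ$. The sets $v^i\kappa_k(D(r))$, for $i\in\Z$ and
non-special $k$, are pairwise disjoint subsets of $J\setminus\bar\cP$. So the
corresponding cosets $v^iw^k\omega_1$ are distinct elements of $T$. Let $M_e$ be
the set of these cosets.

Case 2: $k=n_j$. By \eqref{e:run}, the maps $w^k\rho$ and $v^kg_j$ coincide on
$I$. Indeed, both send $\delta$ to $\kappa_k(g_j\delta)$, which lies in the common
part of $\cP$ and $\bar\cP$. Hence $v^iw^k\omega_1=v^{i+k}f_j$.

For $f\in\Omega_0$, put $M_e(f)=\{v^nf\mid n\ne0\}$. The sets $v^nI$ are pairwise
disjoint, and they lie in $J\cap\bar\cP$ for $n\ne0$. So $(n,f)\mapsto v^nf$ is
injective on $\Z\times\Omega_0$. It follows that the sets $M_e(f)$ lie in $T$, are
pairwise disjoint, and are disjoint from $M_e$.

Membership in these sets is uniformly decidable. Indeed, if $g$ has length
$\ell$, then every point of $gZ$ has weight at most $2\nu\ell$. On the other hand,
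in Case 1 the points of the trace of $v^iw^k\omega_1$ have weight at least
$\max(|i|,|k|)-1$. Those of the trace of $v^nf$ have weight at least $|n|-1$.
These bounds follow from Proposition~\ref{p:clock}(3) and the definition of the
shift. So only finitely many equalities in $\Omega$ have to be tested.

Choose $e$ by Proposition~\ref{p:sieve}. Then $(i,k)\mapsto v^iw^k\omega_1$ is
injective, and its image meets every orbit of $a$ exactly once. Since
$\langle a\rangle$ acts freely on $\Omega$, the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:2}]
Write $\omega_1=gH$. By Property~\ref{pr:cosets}, every element of $\cG$ is
uniquely of the form $a^lv^iw^kgh$ with $h\in H$. By Property~\ref{pr:H}, this
gives a bijective $39$-fold product. Apply Remark~\ref{r:const}.
\end{proof}

\begin{proof}[Proof of the corollary]
The implication (3)$\Rightarrow$(2) is trivial, and (2)$\Rightarrow$(1) was
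explained in the Introduction.

Clapham \cite{Cla} proved that a finitely generated group with solvable word
problem embeds in a finitely presented group with solvable word problem. So
Theorem~\ref{th:1} gives (1)$\Rightarrow$(2).

By \cite[Theorem~1.2]{OAI}, a finitely generated group with solvable word problem
embeds in a finitely presented group $\Gamma$ that acts faithfully and
$2$-transitively on a countably infinite set, with finitely generated point
stabilizers. Since $S^+V_\Gamma$ contains $\Gamma$, Theorem~\ref{th:2} gives
(1)$\Rightarrow$(3).
\end{proof}

\section{Comments}

The groups of \cite{Mur07} are direct limits of hyperbolic groups. That feature
cannot be combined with finite presentability.

\begin{proposition}
A finitely presented counterexample to Bludov's question is not the direct limit
of a sequence of hyperbolic groups and epimorphisms.
\end{proposition}

\begin{proof}
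A finitely presented limit of such a sequence is isomorphic to one of its terms.
By \cite[Proposition~6.1]{Mur07}, no counterexample is hyperbolic.
\end{proof}

Taking direct products with free abelian groups shows that $12$ may be replaced
in Theorem~\ref{th:1} by any larger number. A product of two cyclic groups is
polycyclic, by theorems of It\^o and of Lennox and Roseblade (see
\cite[Section~1]{Mur07}). So the least size of a regular file basis in a finitely
presented counterexample lies between $3$ and $12$.

The groups of Theorem~\ref{th:2} have torsion, and those of Theorem~\ref{th:1}
map onto $\Z$. The proofs above do not decide whether a finitely presented group
with a regular file basis can be both simple and torsion-free.

\end{document}
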